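\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
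\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aaff}{\mathbb{A}}

\begin{document}

\title{Recognising toric variety bundles in tropical expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carocci and Nabijou gave a polyhedral condition under which a component of a tropical expansion is a toric variety bundle over a stratum of the original variety, and left open whether it is necessary. We prove that it is, in every characteristic and without smoothness or properness hypotheses. In fact the condition holds as soon as the fibres are abstractly isomorphic or, over $\C$, as soon as the map is a topological fibre bundle. This determines the largest open set over which any given component is a bundle. For proper maps to a smooth stratum, the condition can be read from the edges at a vertex, or from a class group. The results follow from a rigidity theorem for normal varieties with a fibrewise torus action, which involves no toroidal geometry.
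\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent A polyhedral subdivision of the tropicalisation $\Sigma$ of a toroidal embedding $(X|D)$ determines a degeneration of $X$, called a tropical expansion. Expansions serve as targets in logarithmic Gromov--Witten and Donaldson--Thomas theory \cite{Ran22,MR24}, where calculations depend on knowing their irreducible components.

\subsection{Results}
A vertex $v$ of the subdivision determines a component $Y_v$ of the central fibre, and a collapsing map
\[ \rho_v\colon Y_v\to X_v \]
to a closed stratum of $X$. Carocci and Nabijou \cite[Theorems~A and~B]{CN22} proved that over the interior of $X_v$ this is a toric variety bundle, whose fibre is the toric variety $Z_v$ of an explicit fan $\Phi_v$. They also proved that it is a bundle over all of $X_v$ provided that the projection $\Upsilon/\omega_v\to\Sigma/\sigma_v$, from the tropicalisation of $Y_v$ to that of $X_v$, has a section $s$ which is a subcomplex inclusion and satisfies
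\begin{equation}\label{eqn: criterion}
\Upsilon/\omega_v=s(\Sigma/\sigma_v)+\Phi_v.
\end{equation}
They left the converse open \cite[Remark~4.13]{CN22}. The obstacle is that a morphism can carry many toric variety bundle structures, and a given one need have no relation to the toroidal boundary.

We prove the converse, and show that much less than a bundle structure forces \eqref{eqn: criterion}. The criterion can be tested one cone at a time; we call the cones which pass the test split (Definition~\ref{def: split}).

\begin{introthm}[Theorem~\ref{thm: main}]\label{thm: A}
For a nonempty open set $W\subseteq X_v$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item Every locally-closed stratum of $X_v$ meeting $W$ is indexed by a split cone.
\item The morphism $\rho_v$ is a toric variety bundle over $W$.
\item The fibres of $\rho_v$ over $W$ are pairwise isomorphic as schemes.
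\item The fibres of $\rho_v$ over $W$ are generically reduced and have the same virtual Poincar\'e polynomial.
\item \textup{(Over $\C$.)} The map $\rho_v$ is a topological fibre bundle over $W$, in the analytic topology.
\end{enumerate}
In particular, $Y_v\to X_v$ is a toric variety bundle if and only if the criterion \eqref{eqn: criterion} holds.
\end{introthm}

Here $X$ may be singular and the subdivision need not cover $\Sigma$. We also allow $v$ to be a polyhedron of any dimension, so that the theorem applies to every stratum of the central fibre. When \eqref{eqn: criterion} fails, the theorem gives the largest open set over which $\rho_v$ is a bundle: it is the union of the strata indexed by split cones.

For proper $\rho_v$ there are shorter tests. Call a ray of $\Upsilon/\omega_v$ \textbf{outgoing} if it does not belong to $\Phi_v$. For a vertex $v$, these rays are the edges which start at $v$ and leave the smallest cone of $\Sigma$ containing it. The \textbf{edge condition} requires that the projection send the primitive generators of the outgoing rays bijectively onto the primitive generators of the rays of $\Sigma/\sigma_v$.

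\begin{introthm}[Theorem~\ref{thm: proper components}]\label{thm: B}
Suppose that $\rho_v$ is proper.
\begin{enumerate}[\upshape(1)]
\item It is a toric variety bundle if and only if, over each minimal stratum of $X_v$, some fibre is irreducible, generically reduced and of dimension $\dim Z_v$.
\item It is a toric variety bundle if and only if it is flat and the edge condition holds. If $X_v$ is smooth, the edge condition alone suffices.
\item If $X_v$ is smooth, it is a toric variety bundle if and only if the groups $\Cl Y_v/\rho_v^\star\Pic X_v$ and $\Cl Z_v$ are isomorphic. If $Y_v$ is also smooth, equality of their ranks suffices.
\end{enumerate}
\end{introthm}

To get around the obstacle above, we discard the given bundle structure and remember only the fibres. The component $Y_v$ always carries a fibrewise torus action, and we show that this particular action is then locally trivial. This is a general phenomenon.

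\begin{introthm}[Theorem~\ref{thm: rigidity}]\label{thm: C}
Let $f\colon Y\to X$ be a morphism of normal varieties, invariant under an action of a torus $T$ on $Y$. Suppose that over some nonempty open set it is equivariantly a product with a toric variety whose dense torus is $T$. Then the action makes $f$ a toric variety bundle if and only if the fibres of $f$ are pairwise isomorphic as schemes. Over $\C$, this holds if and only if $f$ is a topological fibre bundle.
\end{introthm}

When $Y_v$ is complete we also show that all bundle structures on $\rho_v$ are conjugate, so that the fibre fan and the principal torus bundle are invariants of the morphism (Section~\ref{sec: mixing}). The examples of Section~\ref{sec: examples} show that the reducedness, properness and flatness hypotheses above are needed, as is the standing assumption of \cite{CN22} that $D$ has no self-intersections.

\subsection{Context}
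For toric morphisms the sufficiency of splitting is classical \cite[Theorem~3.3.19]{CLS}, and the fibres are described in \cite{HLY02,dCMM18}. The closest antecedent of Theorem~\ref{thm: A} is due to Nobili \cite[Section~3.2]{Nob12}, who characterised toric fibrations with irreducible fibres by a weak form of splitting which ignores lattice indices. The closest antecedent of the edge condition is in recent work of Fujino and Sato \cite[Section~4]{FS26}. They pass from unique primitive lifts of rays to a weakly split fan, for proper equidimensional toric morphisms whose general fibre is a projective space.

Flat affine families of integral multiplicity-free $T$-varieties are locally trivial, by Alexeev and Brion \cite[Lemma~7.4]{AB04}; see \cite{Wed18} for flat families of spherical varieties. In Theorem~\ref{thm: C} the morphism is not assumed flat, affine or proper, and nothing is assumed about the action on special fibres. Two ideas in the proof are borrowed. The description of weight spaces by divisors on the base follows Altmann and Hausen \cite{AH06}. The last step rests on the principle that a variety is not isomorphic to a proper open subset of itself, which goes back to Ax \cite{Ax69}.

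\subsection{Conventions}
We work over an algebraically closed field $\Bbbk$. Varieties are integral, separated and of finite type. Fibres are scheme-theoretic and, apart from the generic fibre, are taken over closed points. Irreducible schemes are nonempty. Fans and cone complexes are finite, and $Z_\Phi$ denotes the toric variety of a fan $\Phi$.

We use the following properties of the virtual Poincar\'e polynomial, which hold in every characteristic \cite[Appendix]{Nic11}. It is an isomorphism invariant of separated schemes of finite type, additive for a decomposition into a closed subscheme and its complement. If a nonempty scheme has dimension $d$, and has $c$ irreducible components of dimension $d$, then the leading term is $ct^{2d}$.

\section{Tropical expansions}

\noindent We recall the setting of \cite[Sections~1 and~2]{CN22} and record the local form of the collapsing map.

\subsection{Strata and collapsing maps}
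Let $(X|D)$ be a toroidal embedding without self-intersections. Thus $X$ is a normal variety, and Zariski-locally the pair is pulled back from an affine toric pair along a smooth morphism. The locally-closed strata are indexed by the cones $\sigma$ of the tropicalisation $\Sigma$. Each cone spans a lattice $N_\sigma$, and determines a torus $T_\sigma$ and an affine toric variety $U_\sigma$. The Artin fan $\Acal_\Sigma$ is glued from the stacks $[U_\sigma/T_\sigma]$. There is a smooth surjection $X\to\Acal_\Sigma$, and the strata are the preimages of points.

Fix a cone $\tau$. An open subdivision $\Upsilon\to\Sigma\times\tau$ is a map of cone complexes which is injective on supports and embeds each lattice as a saturated sublattice. The cones of $\Upsilon$ lying in a given $\sigma\times\tau$ then form a fan in $N_{\sigma\times\tau}$. The subdivision is a \textbf{tropical expansion} if each cone maps onto a face of $\tau$, surjectively on lattices. The associated degeneration is
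\[ \mathcal X_\Upsilon=(X\times U_\tau)\times_{\Acal_{\Sigma\times\tau}}\Acal_\Upsilon\longrightarrow U_\tau. \]

The strata of the central fibre are indexed by the cones of $\Upsilon$ mapping onto $\tau$. These correspond to the polyhedra in the slice of $\Upsilon$ over an interior point of $\tau$, and the irreducible components correspond to the vertices. Fix any such polyhedron $v$, with cone $\omega_v$. Let $\sigma_v\times\tau$ be the smallest cone of $\Sigma\times\tau$ containing $\omega_v$. The closed strata indexed by $\omega_v$ and $\sigma_v$ are denoted $Y_v$ and $X_v$, and the projection to $X$ restricts to $\rho_v\colon Y_v\to X_v$. The reduced star complexes $\Upsilon/\omega_v$ and $\Sigma/\sigma_v$ consist of the quotient cones $\omega/\omega_v$ for $\omega\supseteq\omega_v$ and $\sigma/\sigma_v$ for $\sigma\supseteq\sigma_v$.

\subsection{Local models}
For a cone $\sigma\supseteq\sigma_v$ write $\bar\sigma=\sigma/\sigma_v$, and set
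\[ N_v=N_{\sigma_v\times\tau}/N_{\omega_v},\qquad \widetilde N_\sigma=N_{\sigma\times\tau}/N_{\omega_v}. \]
There is an exact sequence
\begin{equation}\label{eqn: lattices}
0\to N_v\to\widetilde N_\sigma\to N_{\bar\sigma}\to0.
\end{equation}
The cones $\omega/\omega_v$ with $\omega_v\subseteq\omega\subseteq\sigma\times\tau$ form a fan $\Delta_\sigma$ in $\widetilde N_\sigma$, and we obtain a toric morphism
\[ g_\sigma\colon Z_{\Delta_\sigma}\to U_{\bar\sigma}. \]
The \textbf{fibre fan} is $\Phi_v=\Delta_{\sigma_v}$. It consists of the cones of $\Delta_\sigma$ lying in $N_v\otimes\R$. We write $Z_v$ for its toric variety and $T_v$ for the torus of $N_v$. If $v$ is a vertex then $N_v=N_{\sigma_v}$ by \cite[Proposition~2.2]{CN22}, and $\Phi_v$ is the fan of \cite[Definition~4.6]{CN22}.

Let $X_v^\sigma\subseteq X_v$ be the open union of the strata indexed by the cones between $\sigma_v$ and $\sigma$. For $\sigma=\sigma_v$ this is the interior $X_v^\circ$. Restricting the definition of $\mathcal X_\Upsilon$ to $[U_{\sigma\times\tau}/T_{\sigma\times\tau}]$ and passing to closed strata gives a cartesian square
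\begin{equation}\label{eqn: square}
\begin{tikzcd}
\rho_v^{-1}(X_v^\sigma)\ar[r]\ar[d,"\rho_v"']\ar[rd,phantom,"\square"] & {[Z_{\Delta_\sigma}/T_{\sigma\times\tau}]}\ar[d]\\
X_v^\sigma\ar[r] & {[U_{\bar\sigma}/T_{\sigma\times\tau}]}
\end{tikzcd}
\end{equation}
whose horizontal arrows are smooth and surjective; compare \cite[proof of Theorem~4.10]{CN22}.

\begin{lemma}\label{lem: local model}
The strata $X_v$ and $Y_v$ are normal varieties, and $T_v$ acts on $Y_v$ over $X_v$. Zariski-locally on $X_v^\sigma$, the morphism $\rho_v$ is equivariantly a base change of $g_\sigma$. For $\sigma_v\subseteq\sigma'\subseteq\sigma$, the fibres of $\rho_v$ over the locally-closed stratum indexed by $\sigma'$ are isomorphic to the fibres of $g_\sigma$ over the orbit indexed by $\bar\sigma'$.
\end{lemma}

\begin{proof}
Torus torsors are Zariski-locally trivial, so the bottom arrow of \eqref{eqn: square} lifts locally to $U_{\bar\sigma}$. This exhibits $\rho_v$ locally as a base change of $g_\sigma$, and gives the statement on fibres. Two lifts differ by a map to $T_{\sigma\times\tau}$, whose action commutes with that of $T_v$. Hence $T_v$ acts on $\rho_v^{-1}(X_v^\sigma)$. These actions agree over $X_v^\circ$, so they glue. Both strata are smooth over normal stacks, hence normal. Finally $Y_v$ is separated because the $g_\sigma$ are, and irreducible because it contains a $T_v$-torsor over $X_v^\circ$ as a dense open subset.
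\end{proof}

This torus action is the one studied in \cite{CN24}. The case $\sigma=\sigma_v$ of the lemma recovers the bundle structure over $X_v^\circ$.

\subsection{Split cones}

\begin{definition}\label{def: split}
A cone $\sigma\supseteq\sigma_v$ is \textbf{split} if \eqref{eqn: lattices} has a section $s_\sigma\colon N_{\bar\sigma}\to\widetilde N_\sigma$ such that
\[ \Delta_\sigma=\{\,s_\sigma(\eta)+\theta\mid \eta\text{ a face of }\bar\sigma,\ \theta\in\Phi_v\,\}. \]
\end{definition}

\begin{lemma}\label{lem: split}
If $\sigma$ is split then $s_\sigma$ is unique, and its restrictions split all the cones between $\sigma_v$ and $\sigma$. The criterion \eqref{eqn: criterion} holds if and only if every cone $\sigma\supseteq\sigma_v$ is split.
\end{lemma}

\begin{proof}
The only cone of $\Delta_\sigma$ mapping bijectively onto $\bar\sigma$ is $s_\sigma(\bar\sigma)$, and this determines $s_\sigma$. For $\sigma_v\subseteq\sigma'\subseteq\sigma$ the fan $\Delta_{\sigma'}$ consists of the cones of $\Delta_\sigma$ lying over $\bar\sigma'$, which gives the claim on restrictions. If all cones are split, the $s_\sigma$ therefore glue to a subcomplex inclusion $s$ satisfying \eqref{eqn: criterion}. Conversely, \eqref{eqn: criterion} says that the cones of $\Upsilon/\omega_v$ are exactly the sums $s(\bar\sigma)+\theta$, so the restriction of $s$ to $\bar\sigma$ splits $\sigma$.
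\end{proof}

\section{Toric variety bundles and rigidity}

\noindent This section is independent of the previous one, and $X$ now denotes any normal variety. Fix a torus $T$ of dimension $r$ with character lattice $M$, a fan $\Phi$ in the dual lattice, and put $Z=Z_\Phi$.

\subsection{Toric families}
A \textbf{toric variety bundle structure} on $Y\to X$ with fibre $Z$ is an open subset $P\subseteq Y$ which is a principal $T$-bundle over $X$, such that the inclusion is Zariski-locally $X\times T\subseteq X\times Z$. Equivalently $Y=(P\times Z)/T$; see \cite[Definition~3.1 and Lemma~3.4]{CN22}. A morphism is a toric variety bundle if it admits such a structure, for some $T$ and $Z$.

\begin{definition}
A \textbf{toric family} with fibre fan $\Phi$ is a morphism $f\colon Y\to X$ of normal varieties, invariant under a given action of $T$ on $Y$, such that over some nonempty open set $X^\circ\subseteq X$ there is an equivariant isomorphism $f^{-1}(X^\circ)\cong X^\circ\times Z$. The family is \textbf{locally trivial} if such open sets cover $X$.
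\end{definition}

A locally trivial family is a toric variety bundle, with $P$ the union of the free orbits.

Fix a toric family $f$ and a trivialisation over $X^\circ$, and put $K=\Bbbk(X)$. The characters $\chi^m$ become rational functions on $Y$, and the rational eigenfunctions of weight $m$ form the line $K\chi^m$. Every component of every fibre has dimension at least $r$. We call $f$ \textbf{equidimensional} if all nonempty fibres have dimension $r$. A divisor on $Y$ is \textbf{vertical} if its support does not dominate $X$.

\subsection{Charts}
A \textbf{chart} is a nonempty invariant affine open set $V\subseteq Y$ lying over an affine open subset of $X$. By Sumihiro's theorem \cite{Sum74}, a normal variety with a torus action is covered by invariant affine open sets, so charts cover $Y$. For a chart $V$ write
\[ \OO(V)=\bigoplus_{m\in M}A_m\chi^m,\qquad A_m\subseteq K. \]
The algebra $A_0$ is finitely generated, and each $A_m$ is a finite $A_0$-module.

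The generic fibre of $V$ is an invariant affine open subset of $Z\times\Spec K$, so it corresponds to a cone $\theta\in\Phi$. Hence $A_m\neq0$ exactly when $m\in\theta^\vee$. For such $m$ the elements of $K\chi^m$ can only have vertical poles on $V$. Since $V$ is normal, we get
\begin{equation}\label{eqn: weights}
A_m=\{\,a\in K\mid \ord_E(a\chi^m)\geq0\text{ for all vertical prime divisors $E$ meeting }V\,\}\qquad(m\in\theta^\vee\cap M).
\end{equation}

\begin{lemma}\label{lem: quotient}
If $f$ is equidimensional and $V$ is a chart, then $f(V)$ is an affine open subset of $X$ with coordinate ring $A_0$.
\end{lemma}

\begin{proof}
The map $f|_V$ factors as $V\to\Spec A_0\to X$. The first map is a quotient by a torus, so it is surjective. The second is birational since $A_0\subseteq K$. The fibres of the first map therefore have dimension at least $r$, and a curve contracted by the second would produce a fibre of $f$ of dimension at least $r+1$. So the second map is quasi-finite. As $X$ is normal, it is an open embedding by Zariski's main theorem.
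\end{proof}

\subsection{Vertical divisors}
We will use the following observation. If $V\subseteq Y$ is open and a prime divisor $C\subseteq X$ has dense intersection with $f(V)$, then $C$ is dominated by a prime divisor of $V$. Indeed the nonempty fibres of $V$ have dimension at least $r$, so some component of $V\cap f^{-1}(C)$ dominates $C$ and has dimension at least $\dim C+r=\dim Y-1$.

\begin{definition}
The family has \textbf{no excess divisors} if
\begin{itemize}
\item every vertical prime divisor of $Y$ dominates a prime divisor of $X$, and
\item every prime divisor $C\subseteq X$ is dominated by exactly one prime divisor $E_C\subseteq Y$, and $\ord_{E_C}$ restricts to $\ord_C$ on $K$.
\end{itemize}
In this case we define Weil divisors on $X$, depending linearly on $m\in M$, by
\[ B(m)=\sum_C\ord_{E_C}(\chi^m)\,C. \]
\end{definition}

\begin{proposition}\label{prop: embedding}
Suppose that $f$ has no excess divisors, and that one of the following holds:
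\begin{enumerate}[\upshape(a)]
\item $X$ is smooth;
\item $f$ is flat and surjective;
\item $f$ is equidimensional and all the $B(m)$ are Cartier.
\end{enumerate}
Then there is an equivariant open embedding of $Y$ over $X$ into a locally trivial family $Y'\to X$ with fibre fan $\Phi$, which is an isomorphism on generic fibres.
\end{proposition}

\begin{proof}
For each chart $V$ we first find an affine open set $U\subseteq X$ such that a prime divisor $C$ meets $U$ if and only if $E_C$ meets $V$. In cases (b) and (c) take $U=f(V)$, using Lemma~\ref{lem: quotient} and the observation above. In case (a) start from an affine open set containing $f(V)$, and remove the finitely many prime divisors $C$ for which $E_C$ misses $V$. The result is affine because these divisors are Cartier. Now \eqref{eqn: weights} reads
\begin{equation}\label{eqn: chart}
\OO(V)=\bigoplus_{m\in\theta^\vee\cap M}H^0\big(U,\OO_X(B(m))\big)\,\chi^m.
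\end{equation}

The divisors $B(m)$ are Cartier in all three cases. Only (b) needs an argument. There each summand of \eqref{eqn: chart} is a finite flat $\OO(U)$-module, so $B(m)|_U$ is Cartier for $m\in\theta^\vee\cap M$. These $m$ generate $M$, and the sets $U$ cover $X$.

Consequently the schemes
\[ \Spec_X\bigoplus_{m\in\theta^\vee\cap M}\OO_X(B(m))\,\chi^m,\qquad\theta\in\Phi, \]
glue to a locally trivial family $Y'$ with the same generic fibre as $Y$. By \eqref{eqn: chart} the birational map $Y\dashrightarrow Y'$ restricts to an open embedding on every chart. It is thus a quasi-finite birational morphism of normal varieties, hence an open embedding.
\end{proof}

\subsection{Irreducible fibres}
The next lemma describes the family near the general point of an irreducible fibre. It shows that non-reducedness is detected by a finite stabiliser.

\begin{lemma}\label{lem: generic chart}
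Suppose that $f$ is equidimensional and that $F=f^{-1}(x)$ is irreducible. There is a chart $V$ meeting $F$, with image $U$, and a finite index subgroup $M'\subseteq M$ such that:
\begin{enumerate}[\upshape(1)]
\item $\bigoplus_{m\in M'}A_m\chi^m\cong\OO(U)[M']$ as graded $\OO(U)$-algebras;
\item eigenfunctions on $V$ with weight outside $M'$ vanish at every point of $V\cap F$;
\item the cone of $V$ is $\theta=0$.
\end{enumerate}
The fibre $F$ is generically reduced if and only if $M'=M$, and in that case $V\cong U\times T$ equivariantly.
\end{lemma}

\begin{proof}
Take any chart meeting $F$, and finitely many eigenfunctions generating its coordinate ring. Invert those generators which do not vanish at every point of $F$ in the chart. Since $F$ is irreducible, the resulting chart $V$ still meets $F$. Let $M'$ be the group generated by the weights of the inverted generators.

Every element of $M'$ is the weight of a unit on $V$. Choosing units for a basis of $M'$ gives $\bigoplus_{m\in M'}A_m\chi^m\cong A_0[M']$, and (1) follows from Lemma~\ref{lem: quotient}. A monomial in the generators and the new inverses whose weight lies outside $M'$ must involve a generator that was not inverted. This proves (2).

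By (1) and (2), the coordinate ring of $(V\cap F)_{\mathrm{red}}$ is a quotient of $\Bbbk[M']$. It has dimension $r$, so $M'$ has rank $r$ and the ring equals $\Bbbk[M']$. In particular $T$ acts transitively on the points of $V\cap F$. Since $M'\subseteq\theta^\vee$ we also obtain (3).

If $M'=M$ then $V\cong U\times T$ by (1), so $F$ is generically reduced. Conversely, suppose that $F$ is generically reduced. Then $V\cap F$ is reduced, by transitivity. By (3), every $A_m$ is a nonzero finite torsion-free $\OO(U)$-module, so $A_m/\mathfrak m_xA_m\neq0$ by Nakayama's lemma. Thus the reduced ring $\OO(V\cap F)$ is nonzero in every weight, and (2) forces $M'=M$.
\end{proof}

\begin{proposition}\label{prop: integral fibres}
If every fibre of $f$ is irreducible, generically reduced and of dimension $r$, then the conclusion of Proposition~\ref{prop: embedding} holds.
\end{proposition}

\begin{proof}
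By Lemma~\ref{lem: generic chart}, every fibre meets a chart of the form $U\times T$. Such a chart meets each fibre over $U$ in its unique dense orbit. The union $P$ of these charts is therefore a principal $T$-bundle over $X$.

The fibres of $Y\setminus P$ have dimension less than $r$, so $Y\setminus P$ contains no vertical divisor. The vertical prime divisors of $Y$ are thus the closures of those of $P$, and $f$ has no excess divisors. If $a\chi^m$ is a unit on a chart $U\times T$ then $B(m)|_U=-\operatorname{div}(a)$, so $B(m)$ is Cartier. Now apply Proposition~\ref{prop: embedding}(c).
\end{proof}

\subsection{Rigidity}
It remains to see that no orbits are missing from the special fibres and, in the topological setting, that the finite stabilisers are trivial.

\begin{theorem}[Theorem~\ref{thm: C}]\label{thm: rigidity}
For a toric family $f\colon Y\to X$ the following are equivalent.
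\begin{enumerate}[\upshape(1)]
\item The family is locally trivial.
\item The fibres are pairwise isomorphic as schemes.
\item The fibres are generically reduced and have the same virtual Poincar\'e polynomial.
\item \textup{(For $\Bbbk=\C$.)} The map $f$ is a topological fibre bundle in the analytic topology.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2) and (4). Since the general fibre is $Z$, (2) implies (3).

Assume (3). Every fibre has the virtual Poincar\'e polynomial of $Z$, so it has dimension $r$ and exactly one component of that dimension. There are no components of smaller dimension, so it is irreducible. Proposition~\ref{prop: integral fibres} gives an open embedding $Y\subseteq Y'$. For each $x\in X$ the fibres $Y_x\subseteq Y'_x\cong Z$ have the same virtual Poincar\'e polynomial. Hence $Y'_x\setminus Y_x$ has polynomial zero, and is empty. This proves (1).

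Assume (4), and use the analytic topology from now on. As $X$ is connected, every fibre is homeomorphic to $Z$. For a complex scheme of dimension $d$, the top nonzero group $H^i_c(-,\Q)$ sits in degree $2d$, and its rank is the number of $d$-dimensional components. So again every fibre is irreducible of dimension $r$.

We show that each fibre $F$ is generically reduced. Take $V$, $U$ and $M'$ as in Lemma~\ref{lem: generic chart}, and consider the finite group $H=\Hom(M/M',\C^\times)\subseteq T$. Parts (1) and (2) of the lemma say that the quotient by $H$ is a map
\[ q\colon V\to U\times T/H \]
and that $H$ fixes $V\cap F$ pointwise. By part (3), over $u\in U\cap X^\circ$ the map $q$ is the covering $T\to T/H$, up to translation.

Fix $y\in V\cap F$. Choose a contractible open neighbourhood $\beta\subseteq T/H$ of the second coordinate of $q(y)$, and put $\Omega=q^{-1}(U\times\beta)$. For $u\in U\cap X^\circ$, the group $H$ freely permutes the connected components of $\Omega\cap Y_u$. On the other hand, $f$ is locally a product and $F$ is locally connected. So $y$ has an open neighbourhood $\Omega'\subseteq\Omega$ whose intersection with each fibre is connected or empty. The set $\bigcap_{h\in H}h\Omega'$ is an $H$-invariant open neighbourhood of $y$. As $f^{-1}(X^\circ)$ is dense, this set contains a point $y'$ lying over some $u\in X^\circ$. The whole orbit $Hy'$ lies in $\Omega'\cap Y_u$, hence in one component of $\Omega\cap Y_u$. Therefore $H$ is trivial, and $F$ is generically reduced.

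Proposition~\ref{prop: integral fibres} now gives an open embedding of $Y$ into a locally trivial family $f'\colon Y'\to X$. Extension by zero gives morphisms
\[ R^if_!\Q\to R^if'_!\Q \]
with stalks $H^i_c(Y_x,\Q)\to H^i_c(Y'_x,\Q)$. Both sheaves are locally constant, since $f$ and $f'$ are topological fibre bundles. The morphisms are isomorphisms over a nonempty open set, where $Y=Y'$, and hence everywhere. It follows that $Y'_x\setminus Y_x$ has no compactly supported cohomology, so it is empty. This proves (1).
\end{proof}

\begin{remark}
Normality of the base is needed even for $r=0$. Normalise a nodal curve and delete one preimage of the node. Every fibre of the resulting map is a reduced point, but the map is not an isomorphism.
\end{remark}

\subsection{Proper families}
If $f$ is proper then it is surjective, $Z$ is complete, and any open embedding $Y\subseteq Y'$ as above is an isomorphism.

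\begin{theorem}\label{thm: proper}
Let $f\colon Y\to X$ be a proper toric family.
\begin{enumerate}[\upshape(1)]
\item If $f^{-1}(x)$ is irreducible, generically reduced and of dimension $r$, then $f$ is locally trivial over a neighbourhood of $x$.
\item The family is locally trivial if and only if it is flat and has no excess divisors. If $X$ is smooth, flatness may be omitted.
\item If $X$ is smooth, the family is locally trivial if and only if $\Cl Y/f^\star\Pic X$ is isomorphic to $\Cl Z$. If $Y$ is also smooth, equality of ranks suffices.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fibre dimension is upper semicontinuous on the target of a proper morphism, so after shrinking $X$ we may assume that $f$ is equidimensional. Lemma~\ref{lem: generic chart} gives a chart $V\cong U\times T$ meeting $f^{-1}(x)$. The closed set $Y\setminus V$ is proper over $X$, and its fibre over $x$ has dimension less than $r$. After shrinking again, this holds for all its fibres. Every fibre of $f$ then contains $T$ as a dense open subscheme, and Proposition~\ref{prop: integral fibres} applies.

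(2) Necessity is clear. Sufficiency follows from Proposition~\ref{prop: embedding}(a) and (b).

(3) Let $\Lambda$ be the group of vertical divisors on $Y$, modulo pullbacks of divisors on $X$. It is generated by the finitely many prime divisors lying over $X\setminus X^\circ$. Restriction to the generic fibre gives an exact sequence
\[ 0\to\Lambda\to\Cl Y/f^\star\Pic X\to\Cl Z\to0. \]
Exactness on the left holds because $Z$ is complete, so that a rational function with vertical divisor lies in $K$. A surjection between isomorphic finitely generated abelian groups is injective. Hence the middle group is isomorphic to $\Cl Z$ if and only if $\Lambda=0$.

If $f$ is locally trivial then $\Lambda=0$. Conversely, suppose that $\Lambda=0$. Write a vertical prime divisor as $E=\sum n_if^\star C_i$, with the $C_i$ distinct and prime and all $n_i\neq0$. Each $C_i$ is dominated by a prime divisor, which appears in $f^\star C_i$ and in no other $f^\star C_j$, and so must equal $E$. Thus there is only one term, and $E=f^\star C$ for a prime divisor $C$. It follows that $f$ has no excess divisors, and (2) applies.

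Finally suppose that $Y$ is smooth. It suffices to show that $\Lambda$ is torsion-free. Let $E$ be a vertical divisor with $nE=f^\star C$, for some divisor $C$ and some $n>0$. A point of $Z$ gives a rational section $t$ of $f$, which by properness is defined outside codimension two. Since $E$ is Cartier and vertical, we may pull back to get $C=n\,t^\star E$ on the domain of $t$. So $C=nC'$ for a divisor $C'$ on $X$, and $E=f^\star C'$.
\end{proof}

We end the section by comparing different bundle structures on the same morphism.

\begin{proposition}\label{prop: conjugacy}
Let $f\colon Y\to X$ be a locally trivial toric family with $Y$ complete. Every toric variety bundle structure on $f$ is carried to the given one by an automorphism of $Y$ over $X$, together with an isomorphism of tori.
\end{proposition}

\begin{proof}
The automorphism functor of a complete variety is a group scheme locally of finite type \cite{MO67}. Let $G$ be the reduced identity component of the closed subgroup of automorphisms over $X$. Any torus in $G$ acts faithfully on $Y$, so its general orbit has the same dimension as the torus. The orbits lie in fibres, so this dimension is at most $r$. Hence each bundle structure gives a maximal torus of $G$. All tori lie in the largest connected affine subgroup of $G$, so maximal tori are conjugate. A conjugating element identifies the two actions, and therefore the unions of free orbits and the fibre fans.
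\end{proof}

\section{Expansion components}

\noindent We return to the collapsing map $\rho_v\colon Y_v\to X_v$. By Lemma~\ref{lem: local model} it is a toric family for $T_v$, with fibre fan $\Phi_v$. The same is true of each local model $g_\sigma$: a splitting of \eqref{eqn: lattices} trivialises it over the dense torus of $U_{\bar\sigma}$.

\subsection{Cautionary examples}\label{sec: examples}
Every possible local model occurs as a component, which makes examples easy to produce.

\begin{construction}
Let $\eta$ be a cone and $\Delta$ a fan in $N_\eta\times\Z^r$ supported in $\eta\times\R^r$. Take the toric pair $X=U_\eta\times\Aaff^r$, with cone $\sigma=\eta\times\R^r_{\geq0}$. Put $\tau=\R_{\geq0}$ and $v=(0;c,\ldots,c)$ with $c$ a positive integer. Let $\Upsilon$ consist of the faces of the cones
\[ \big(\R\cdot(v,1)+\delta\times0\big)\cap(\sigma\times\tau),\qquad\delta\in\Delta. \]
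For sufficiently divisible $c$ all vertices of the height one slice are integral, so $\Upsilon$ is a tropical expansion. At the vertex $v$ we have $\Delta_\sigma=\Delta$, and $\rho_v$ is the toric morphism $Z_\Delta\to U_\eta$.
\end{construction}

\begin{example}
Take $\eta=\R_{\geq0}$ and $r=1$, and let $\Delta$ subdivide the half-plane along the rays through $(0,\pm1)$ and $(2,1)$. Every reduced fibre is $\PP^1$, but the fibre over the origin has multiplicity two. So generic reducedness cannot be dropped from Theorem~\ref{thm: A}(iv), and in (v) it is not enough for the fibres to be homeomorphic.
\end{example}

\begin{example}
With the same $\eta$ and $r$, let $\Delta$ consist of the origin and the rays through $(1,0)$ and $(0,1)$. Then $\rho_v$ is the projection $\Aaff^2\setminus0\to\Aaff^1$. It is smooth with integral fibres and satisfies the edge condition, but it is not a bundle. So properness is needed in Theorem~\ref{thm: B}.
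\end{example}

\begin{example}
Let $\eta\subseteq\R^2$ be spanned by $(1,0)$ and $(1,2)$, and take $r=1$. Let $\Delta$ have the two maximal cones spanned by $(1,0,0)$, $(1,2,1)$ and one of $(0,0,\pm1)$. Then $\rho_v$ is proper and equidimensional, and satisfies the edge condition. The only candidate for $s_\sigma$ sends $(1,1)$ to $(1,1,\tfrac12)$, so $\sigma$ is not split. Over a singular stratum, flatness in Theorem~\ref{thm: B}(2) therefore cannot be weakened to equidimensionality.
\end{example}

\begin{example}
Suppose that the characteristic is not two. Let $C$ be a smooth projective curve with a nontrivial line bundle $A$ and an isomorphism $A^{\otimes2}\cong\OO_C$. Let $X$ be the total space of $\OO_C\oplus A$, with fibre coordinates $(a,b)$, and let $D=\{a^2=b^2\}$. This is an irreducible normal crossings divisor, which meets itself along the zero section $C$. Blow up $C\times0$ in $X\times\Aaff^1$. The exceptional component is
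\[ \PP_C(\OO_C\oplus A\oplus\OO_C), \]
which is a toric variety bundle. Its toroidal boundary has only two irreducible components, because monodromy exchanges two of the three boundary lines in a fibre. The boundary of any toric variety bundle structure has three. So if self-intersections are allowed, a component can be a bundle although no bundle structure comes from its tropicalisation.
\end{example}

\subsection{Bundle criterion}
We first translate local triviality of the toric models into combinatorics.

\begin{proposition}\label{prop: toric}
The toric family $g_\sigma$ is locally trivial if and only if $\sigma$ is split.
\end{proposition}

\begin{proof}
If $\sigma$ is split then $g_\sigma$ is the projection $U_{\bar\sigma}\times Z_v\to U_{\bar\sigma}$.

Conversely, suppose that $g_\sigma$ is locally trivial, and let $P\subseteq Z_{\Delta_\sigma}$ be the union of the free $T_v$-orbits. It is a principal $T_v$-bundle over $U_{\bar\sigma}$, hence affine. It is stable under the dense torus $\widetilde T$ of $Z_{\Delta_\sigma}$, which commutes with $T_v$. Put $R=\OO(U_{\bar\sigma})$ and decompose $\OO(P)=\bigoplus_mR_m$ into weight spaces for $T_v$. Each $R_m$ is an invertible $R$-module spanned by characters of $\widetilde T$, and $R_mR_{m'}=R_{m+m'}$.

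The graded Nakayama lemma, applied at the fixed point of $U_{\bar\sigma}$, shows that $R_m$ is generated by a single character $\chi^{\lambda(m)}$. This character is unique, because $R$ has no nonconstant units. Hence $\lambda$ is a homomorphism, and its dual is a retraction $\widetilde N_\sigma\to N_v$. In the resulting decomposition $\widetilde N_\sigma=N_{\bar\sigma}\times N_v$ we have $P=U_{\bar\sigma}\times T_v$. Therefore
\[ Z_{\Delta_\sigma}=(P\times Z_v)/T_v=U_{\bar\sigma}\times Z_v, \]
by an isomorphism which is the identity on $\widetilde T$. The fans of the two sides coincide, so $\sigma$ is split.
\end{proof}

\begin{theorem}[Theorem~\ref{thm: A}]\label{thm: main}
For a nonempty open set $W\subseteq X_v$, conditions \textup{(i)--(v)} of Theorem~\ref{thm: A} are equivalent. They hold if and only if the action of $T_v$ makes $\rho_v$ locally trivial over $W$. For $W=X_v$ they are equivalent to the criterion \eqref{eqn: criterion}.
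\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm: rigidity} to the restriction of $\rho_v$ over $W$. It shows that each of (iii), (iv) and (v) is equivalent to local triviality. Local triviality implies (ii). Any toric variety bundle structure, whatever its relation to $T_v$, has isomorphic fibres, so (ii) implies (iii).

If $\sigma$ is split then $\rho_v$ is locally trivial over $X_v^\sigma$, by Lemma~\ref{lem: local model}. So (i) implies local triviality over $W$.

Finally assume (iii), and suppose that $W$ meets the locally-closed stratum indexed by $\sigma$. That stratum lies in the closure of the one indexed by $\sigma'$ whenever $\sigma_v\subseteq\sigma'\subseteq\sigma$, so $W$ meets all of these strata. By Lemma~\ref{lem: local model}, every fibre of $g_\sigma$ is then isomorphic to a fibre of $\rho_v$ over $W$. Thus the fibres of $g_\sigma$ are pairwise isomorphic. Theorem~\ref{thm: rigidity} shows that $g_\sigma$ is locally trivial, and Proposition~\ref{prop: toric} shows that $\sigma$ is split. This proves (i).

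The last assertion follows from Lemma~\ref{lem: split}.
\end{proof}

\subsection{Proper components}
The morphism $\rho_v$ is proper whenever $\Upsilon\to\Sigma\times\tau$ is surjective on supports.

\begin{theorem}[Theorem~\ref{thm: B}]\label{thm: proper components}
If $\rho_v$ is proper, then statements \textup{(1)--(3)} of Theorem~\ref{thm: B} hold.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm: main}, $\rho_v$ is a toric variety bundle if and only if it is a locally trivial toric family. So (3) is Theorem~\ref{thm: proper}(3).

In (1), necessity is clear. For sufficiency, Theorem~\ref{thm: proper}(1) shows that $\rho_v$ is a bundle near a point of each minimal stratum. By Theorem~\ref{thm: main}, every maximal cone containing $\sigma_v$ is split. By Lemma~\ref{lem: split}, so is every cone containing $\sigma_v$.

Statement (2) follows from Theorem~\ref{thm: proper}(2) once we know that the edge condition is equivalent to the absence of excess divisors. Since $\rho_v$ is a bundle over $X_v^\circ$, only divisors lying over $X_v\setminus X_v^\circ$ matter. The prime divisors of $X_v$ in this locus are indexed by the rays of $\Sigma/\sigma_v$, and the prime divisors of $Y_v$ over it are indexed by the outgoing rays. Consider an outgoing ray, and let $n$ be the image of its primitive generator in $\Sigma/\sigma_v$. By \eqref{eqn: square}, its divisor dominates the stratum indexed by the smallest cone containing $n$. If that cone is a ray, the multiplicity of the divisor in the pullback of that stratum is the lattice length of $n$. The equivalence follows.
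\end{proof}

\subsection{Determining the mixing collection}\label{sec: mixing}
Suppose that $\rho_v$ is a toric variety bundle, and let $M_v$ be the lattice dual to $N_v$. The principal bundle $P\subseteq Y_v$ is encoded by its \textbf{mixing collection} $L\colon M_v\to\Pic X_v$, which sends a character to the associated line bundle. In \cite[Section~4.6.2]{CN22} this is described through a trivialised gerbe, and calculated when $X$ is smooth. The description unwinds to a formula valid for all $X$.

By Theorem~\ref{thm: main}, every cone $\sigma\supseteq\sigma_v$ is split. For $m\in M_v$, let $\lambda_\sigma(m)$ be the linear function on $\widetilde N_\sigma$ which equals $m$ on $N_v$ and vanishes on the image of $s_\sigma$. Let $\ell_{m,\sigma}$ be its pullback along
\[ N_\sigma\to N_{\sigma\times\tau}\to\widetilde N_\sigma. \]
This defines a boundary Cartier divisor on the open subset of $X$ lying over $[U_\sigma/T_\sigma]$, and hence a line bundle on $X_v^\sigma$. By Lemma~\ref{lem: split} the functions $\ell_{m,\sigma}$ are compatible under restriction, so these line bundles glue to a line bundle $\OO_{X_v}(\ell_m)$.

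\begin{proposition}
The mixing collection is $L(m)=\OO_{X_v}(\ell_m)$. If $Y_v$ is complete, then every toric variety bundle structure on $\rho_v$ has fibre fan $\Phi_v$ and mixing collection $L$, up to an isomorphism of lattices.
\end{proposition}

\begin{proof}
Under the identification $Z_{\Delta_\sigma}=U_{\bar\sigma}\times Z_v$, the torus $T_{\sigma\times\tau}$ acts on the second factor through the homomorphism to $T_v$ dual to $\lambda_\sigma$. By \eqref{eqn: square}, the restriction of $P$ to $X_v^\sigma$ is induced along this homomorphism from the $T_{\sigma\times\tau}$-torsor given by the bottom arrow, compatibly with restriction to faces. Hence $L(m)$ is the restriction to $X_v\times0$ of the line bundle defined by the linear functions $\lambda_\sigma(m)$ on the cones $\sigma\times\tau$. Each of these is the sum of $\ell_{m,\sigma}$ and a linear function on $\tau$ which does not depend on $\sigma$. The latter defines a principal divisor on $U_\tau$, and so contributes a trivial line bundle. The second statement is Proposition~\ref{prop: conjugacy}.
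\end{proof}

\begin{remark}
The uniqueness statement needs some completeness hypothesis. For any line bundle $A$ on a smooth affine curve, $A\oplus A^{-1}$ is trivial. The trivial $\PP^1$-bundle then has a structure with mixing collection $A^{\otimes2}$. We have not settled uniqueness in the case where $X_v$ is complete but $Z_v$ is not.
\end{remark}

\end{document}
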